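\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{upref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\wdim}{w.dim}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[The $n$-fold generating hypothesis]{The $n$-fold generating
hypothesis in the derived category of a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A ring satisfies the $n$-fold generating hypothesis if every composite
of $n$ maps of perfect complexes, each zero on homology, is zero.
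Hovey, Lockridge and Puninski characterized these rings for $n=1$.  We
characterize them for every $n$.  We then find all possible values of
the triple formed by the least such $n$ for right modules, the least
such $n$ for left modules, and the weak dimension.  This settles two
questions of those authors: the generating hypothesis is not left-right
symmetric, and for $n\geq 2$ the $n$-fold generating hypothesis places
no restriction on weak dimension.  We also find all possible values for
commutative rings.  For this we show that every commutative
$\Q$-algebra is a direct summand of a commutative algebra of weak
dimension at most $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Freyd's generating hypothesis~\cite{freyd} predicts that stable homotopy
groups detect every nonzero map of finite spectra.  Its algebraic
counterpart, first studied by Lockridge~\cite{lockridge}, concerns the
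perfect complexes over a ring $R$, that is, the bounded complexes of
finitely generated projective modules.  Call a map in the derived
category $\cat{D}(R)$ a \textbf{ghost} if it is zero on homology.
Following Hovey, Lockridge and Puninski~\cite{hlp}, we say that $R$
\textbf{satisfies the $n$-fold generating hypothesis} if every composite
\[
X^{0}\xrightarrow{f_{1}}X^{1}\xrightarrow{f_{2}}\dotsb
\xrightarrow{f_{n}}X^{n}
\]
of $n$ ghosts between perfect complexes of right $R$-modules is zero.
The case $n=1$ is the generating hypothesis itself.  Borrowing a term
from~\cite{ccm}, we call the least such $n\geq 1$ the \textbf{right
ghost number} $g_{r}(R)$, and put $g_{r}(R)=\infty$ if there is none.
The \textbf{left ghost number} is $g_{\ell}(R)=g_{r}(R^{\op})$.

The main theorem of~\cite{hlp}, Theorem~2.1 there, says that
$g_{r}(R)=1$ exactly when the weak global dimension $\wdim R$ is at most
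$1$ and every finitely presented right module is FP-injective.  That
paper goes on to build such a ring that is not von Neumann regular, and
it closes with several questions.  One is whether the generating
hypothesis can hold on one side only.  Another asks for a
characterization of the rings satisfying the $n$-fold generating
hypothesis, and suggests that weak dimension should provide it.

Later work supports this suggestion.  Hovey and
Lockridge~\cite{hovey-lockridge} proved that $\wdim R<n$ if and only if
every composite of $n$ ghosts vanishes whenever $X^{0}$ is perfect, the
other $X^{j}$ being arbitrary.  In particular $g_{r}(R)\leq \wdim R+1$,
and equality holds for right coherent rings.  The coherent case of $n=1$
has recently been revisited in~\cite{efho} and~\cite{bird}.  The
introduction of~\cite{efho} quotes the Hovey--Lockridge theorem as
saying that the $n$-fold generating hypothesis is equivalent to
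$\wdim R<n$.  That is not what~\cite{hovey-lockridge} proves, and we will
see that it is false for every $n$.

We begin by extending the characterization of~\cite{hlp} to all $n$ and
all rings: the $n$-fold generating hypothesis holds if and only if every
perfect complex is a pure subobject of a complex built from fp-injective
modules in $n$ steps (Theorem~\ref{thm-class}).  Next we determine
exactly how the ghost numbers are related to weak dimension and to each
other.  A triple $(a,b,w)$ has the form $(g_{r}(R),g_{\ell}(R),\wdim R)$
if and only if
\[
a,b\leq w+1, \qquad\text{and}\qquad a,b\geq 2 \text{ if } w\geq 2
\]
(Theorem~\ref{thm-range}).  So the two inequalities supplied
by~\cite{hlp} and~\cite{hovey-lockridge} are the only relations.  In
particular, the generating hypothesis can hold on one side only, and
rings of every weak dimension satisfy the $2$-fold generating
hypothesis.

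One might hope that the suggestion survives for commutative rings, since
Lockridge~\cite{lockridge} showed that a commutative ring satisfying the
generating hypothesis is von Neumann regular.  It does not.  Every pair
$(g,w)$ with $2\leq g\leq w+1$ occurs as the ghost number and weak
dimension of a commutative ring (Theorem~\ref{thm-comm}).  The proof
uses invariant theory to embed an arbitrary commutative $\Q$-algebra, as
a direct summand, in a commutative algebra of weak dimension at most
$2$.

Modules are right modules unless we say otherwise, and differentials
lower degree.  For a complex $X$ we write $Z_{m}X$ and $B_{m}X$ for the
cycles and boundaries in $X_{m}$, and $C_{m}X=X_{m}/B_{m}X$.  The
complex $S^{m}M$ is the module $M$ placed in degree $m$, and $[X,Y]$ is
the group of maps in the derived category.  If $X$ is perfect, this is
the group of chain homotopy classes of maps, and it is naturally
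isomorphic to $H_{0}(Y\otimes_{R}X^{*})$, where $X^{*}=\Hom_{R}(X,R)$.
We use the convention $\infty \pm 1=\infty$.

\section{Rings that satisfy the $n$-fold generating
hypothesis}\label{sec-class}

This section is devoted to the following characterization.

\begin{theorem}\label{thm-class}
For a ring $R$ and an integer $n\geq 1$, the following are equivalent.
\begin{enumerate}
\item $R$ satisfies the $n$-fold generating hypothesis.
\item Every perfect complex of right $R$-modules is a pure subobject of
a complex built from fp-injective modules in $n$ steps.
\item Every perfect complex of left $R$-modules is a pure subobject of a
complex built from fp-flat modules in $n$ steps.
\end{enumerate}
The equivalence remains true if the word ``perfect'' is deleted from
\textup{(2)} or \textup{(3)}.
\end{theorem}

Here are the definitions.  A right module $E$ is \textbf{fp-injective}
if $\Hom_{R}(L,E)\to \Hom_{R}(K,E)$ is onto for every monomorphism
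$K\to L$ of finitely presented right modules.  A left module $N$ is
\textbf{fp-flat} if $K\otimes_{R}N\to L\otimes_{R}N$ is injective for
every such monomorphism.  These notions are due to Garkusha and
Generalov~\cite{garkusha-generalov}.  The lower case letters matter: $E$
is \textbf{FP-injective} if $\Ext^{1}(F,E)=0$ for all finitely presented
$F$, and this is a stronger condition.  For finitely presented $K$, the
functors $\Hom_{R}(K,-)$ and $K\otimes_{R}-$ commute with products and
direct limits.  Hence the fp-injective modules and the fp-flat modules
are each closed under products and direct limits.

Let $\cat{C}$ be a class of modules.  A complex is \textbf{built from
$\cat{C}$ in one step} if it is isomorphic in the derived category to a
complex with zero differential and all terms in $\cat{C}$.  A complex
$W$ is \textbf{built from $\cat{C}$ in $n$ steps} if there is an exact
triangle $E\to W\to W'\to \Sigma E$ with $E$ built in one step and $W'$
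built in $n-1$ steps.  Finally, $Q$ is a \textbf{pure subobject} of $W$
if there is a map $Q\to W$ in the derived category such that
$[X,Q]\to [X,W]$ is injective for all perfect $X$.

The first point is that a ghost between perfect complexes is invisible
to more modules than just the injective and flat ones.

\begin{lemma}\label{lem-ghost}
For a map $f\colon X\to Y$ of perfect complexes, the following are
equivalent.
\begin{enumerate}
\item $f$ is a ghost.
\item $[f,S^{m}E]=0$ for all fp-injective modules $E$ and all $m$.
\item $H_{*}(f\otimes_{R}N)=0$ for all fp-flat left modules $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the mapping cone of the chain map $f$.  The inclusion
$Y\to V$ induces maps $c_{m}\colon C_{m}Y\to C_{m}V$ of finitely
presented modules.  An element of $Y_{m}$ is a boundary in $V$ exactly
when it has the form $dy+fx$ with $dx=0$.  So the kernel of $c_{m}$ is
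the image of $H_{m}f$.  Since tensor products preserve cokernels, the
kernel of $c_{m}\otimes_{R}N$ is likewise the image of
$H_{m}(f\otimes_{R}N)$.

If $f$ is a ghost, then each $c_{m}$ is a monomorphism, and (3) follows.
A chain map $Y\to S^{m}E$ is a homomorphism $C_{m}Y\to E$.  When $E$ is
fp-injective this extends over $C_{m}V$, so the chain map extends over
$V$ and its composite with $f$ is null.  This proves~(2).

To get (1) from (3), take $N=R$.  To get (1) from (2), take $E$ to be an
injective module containing $H_{m}Y$, and use the natural isomorphism
$[-,S^{m}E]\cong \Hom_{R}(H_{m}(-),E)$.
\end{proof}

Call a map $f$ of perfect complexes a \textbf{$\cat{C}$-coghost} if
$[f,S^{m}E]=0$ for all $E\in \cat{C}$ and all $m$.

\begin{proposition}\label{prop-converse}
Suppose $\cat{C}$ is a class of modules closed under products and direct
limits.  For any complex $Q$, the following are equivalent.
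\begin{enumerate}
\item $[f,Q]=0$ whenever $f$ is a composite of $n$ $\cat{C}$-coghosts
between perfect complexes.
\item $Q$ is a pure subobject of a complex built from $\cat{C}$ in $n$
steps.
\end{enumerate}
\end{proposition}

That (2) implies (1) is the ghost lemma of Kelly~\cite{kelly} and
Christensen~\cite{christensen}.  Converses in other settings appear
in~\cite{christensen} and~\cite{oppermann-stovicek}, and the connection
between purity and ideals of maps of compact objects is developed
in~\cite{krause}.  The difficulty here is that all the intermediate
complexes must be perfect, although $R$ has no finiteness properties.
We get around it with a reduced product, a device from the model theory
of modules.

\begin{proof}
A complex $E$ with zero differential is the product of the complexes
$S^{m}E_{m}$.  So (1) holds, with $n=1$, for complexes built in one
step.  Now take a triangle $E\to W\to W'\to \Sigma E$ as in the
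definition, composable $\cat{C}$-coghosts $f_{1},\dotsc ,f_{n}$, and a
map $u$ from the target of $f_{n}$ to $W$.  By induction
$uf_{n}\dotsm f_{2}$ becomes zero in $W'$.  It therefore lifts to $E$,
and so $uf_{n}\dotsm f_{1}=0$.  Thus (1) holds for $W$, and hence for
its pure subobjects.

For the converse, we first show that every complex $Q$ admits a map
$u\colon Q\to E$, with $E$ built from $\cat{C}$ in one step, that has
the following property.
\begin{itemize}
\item[$(*)$] If $X$ is perfect and $\alpha \colon X\to Q$ has
$u\alpha =0$, then $\alpha$ factors as $X\to Y\to Q$, where $Y$ is
perfect and $X\to Y$ is a $\cat{C}$-coghost.
\end{itemize}
Replacing $Q$ by a semifree resolution, we can assume that it is the
directed union of perfect subcomplexes $Q^{\lambda}$.  Let
$\alpha \colon X\to Q$ be a chain map from a perfect complex that has no
factorization as in $(*)$.  Passing to a cofinal set of indices, we can
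assume that $\alpha$ lands in every $Q^{\lambda}$.  None of the
resulting maps $\alpha^{\lambda}\colon X\to Q^{\lambda}$ is a
$\cat{C}$-coghost.  So there are chain maps
$u^{\lambda}\colon Q^{\lambda}\to E^{\lambda}$, where $E^{\lambda}$ is a
shift of a module in $\cat{C}$, such that $u^{\lambda}\alpha^{\lambda}$
is not null.  Put
\[
E^{\alpha}=\colim_{\mu}\prod_{\lambda \geq \mu}E^{\lambda},
\]
where the transition maps are the projections.  This complex has zero
differential and terms in $\cat{C}$.  The chain maps
$Q^{\mu}\to \prod_{\lambda \geq \mu}E^{\lambda}$ obtained by restricting
the $u^{\lambda}$ are compatible, so they define
$u^{\alpha}\colon Q\to E^{\alpha}$.  Because $X$ is perfect,
\[
[X,E^{\alpha}]\cong \colim_{\mu}\prod_{\lambda \geq \mu}[X,E^{\lambda}].
\]
Here $u^{\alpha}\alpha$ is the class of
$(u^{\lambda}\alpha^{\lambda})_{\lambda}$, which is nonzero because
every coordinate is nonzero.  Up to isomorphism there is only a set of
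such pairs $(X,\alpha )$.  The map $u\colon Q\to \prod_{\alpha}E^{\alpha}$
with components $u^{\alpha}$ then satisfies $(*)$.

Now suppose that $Q$ satisfies (1).  Starting from $Q^{(0)}=Q$, form
exact triangles
\[
Q^{(j+1)}\to Q^{(j)}\to E^{(j)}\to \Sigma Q^{(j+1)}
\]
in which the middle map satisfies $(*)$.  Let $W^{(j)}$ be the cofiber
of $Q^{(j)}\to Q$.  Then $W^{(1)}\cong E^{(0)}$, and the octahedral
axiom gives triangles $E^{(j)}\to W^{(j+1)}\to W^{(j)}\to \Sigma
E^{(j)}$.  So $W^{(n)}$ is built from $\cat{C}$ in $n$ steps.

Consider a map $X\to Q^{(n)}$ with $X$ perfect.  By $(*)$, the composite
$X\to Q^{(n-1)}$ factors through a $\cat{C}$-coghost $X\to X^{1}$ with
$X^{1}$ perfect.  For the same reason, the composite
$X^{1}\to Q^{(n-1)}\to Q^{(n-2)}$ factors through a $\cat{C}$-coghost
$X^{1}\to X^{2}$, and so on.  In the end $X\to Q^{(n)}\to Q$ factors
through a composite of $n$ $\cat{C}$-coghosts, and so is zero.  Hence
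$[X,Q]\to [X,W^{(n)}]$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
A map $f$ of perfect complexes is zero if and only if $[f,Q]=0$ for all
perfect $Q$, and in that case $[f,Q]=0$ for all $Q$.  When $\cat{C}$ is
the class of fp-injective modules, Lemma~\ref{lem-ghost} identifies the
$\cat{C}$-coghosts with the ghosts.  So Proposition~\ref{prop-converse}
shows that (1) is equivalent to both forms of (2).

The functor $X\mapsto X^{*}$ is a duality between perfect complexes of
right and of left modules, and
$H_{m}(X\otimes_{R}N)\cong [X^{*},S^{-m}N]$.  By Lemma~\ref{lem-ghost},
$f$ is a ghost if and only if $f^{*}$ is a coghost for the class of
fp-flat left modules.  Applying Proposition~\ref{prop-converse} to this
class shows that (1) is equivalent to both forms of (3).
\end{proof}

The two conditions of~\cite[Theorem~2.1]{hlp} are visible in the case
$n=1$.  Every finitely presented module is FP-injective if and only if
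monomorphisms of finitely presented modules split, which says that every
module is fp-injective.  Given this, condition~(2) asks that the map
$Y\to \bigoplus_{m}S^{m}C_{m}Y$ exhibit each perfect $Y$ as a pure
subobject.  The fiber of this map is $\bigoplus_{m}S^{m}B_{m}Y$, and the
condition amounts to the flatness of all the modules $B_{m}Y$, that is,
to $\wdim R\leq 1$.

The reason $n\geq 2$ is so different is that any complex is built in two
steps from its cycles and boundaries, whatever the ring.  We will use
this in the following form, which is again a version of Kelly's lemma.

\begin{lemma}\label{lem-two}
Let $f\colon X\to Y$ and $g\colon Y\to W$ be maps of perfect complexes.
Suppose $H_{*}(f\otimes_{R}N)$ and $H_{*}(g\otimes_{R}N)$ are zero
whenever $N$ is a submodule of a finitely generated projective left
module.  Then $gf=0$.
\end{lemma}

\begin{proof}
There is a short exact sequence of complexes
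$0\to Z\to X^{*}\to B\to 0$, where $Z$ consists of the cycles of $X^{*}$
and $B$ of its shifted boundaries.  Both have zero differential, and the
hypothesis applies to all their terms.  The sequence stays exact on
tensoring with a perfect complex.  Let
$\iota \in H_{0}(X\otimes_{R}X^{*})$ correspond to the identity of $X$.
Then $f_{*}\iota$ goes to zero in $H_{0}(Y\otimes_{R}B)$, so it comes
from $H_{0}(Y\otimes_{R}Z)$, on which $g_{*}$ vanishes.  Thus
$g_{*}f_{*}\iota =0$, and this class corresponds to $gf$.
\end{proof}

\section{Ghost numbers and weak dimension}\label{sec-range}

We now ask which values the ghost numbers can take.

\begin{theorem}\label{thm-range}
Let $a,b\in \{1,2,\dotsc ,\infty \}$ and
$w\in \{0,1,\dotsc ,\infty \}$.  There is a ring $R$ with
\[
g_{r}(R)=a,\qquad g_{\ell}(R)=b,\qquad \wdim R=w
\]
if and only if $a,b\leq w+1$ and, in case $w\geq 2$, also $a,b\geq 2$.
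When $R$ exists, it can be taken to be an algebra over any given field
$k$.
\end{theorem}

The restrictions come from the following known facts.

\begin{proposition}\label{prop-known}
Let $R$ be a ring.
\begin{enumerate}
\item If $g_{r}(R)=1$, then $\wdim R\leq 1$.
\item $g_{r}(R)\leq \wdim R+1$.
\item If $R$ is right coherent, then $g_{r}(R)=\wdim R+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is contained in~\cite[Theorem~2.1]{hlp}, and part (2) in the
theorem of~\cite{hovey-lockridge} stated in the introduction.  Part (3)
is implicit in~\cite{hovey-lockridge}; here is a direct argument.

Suppose $R$ is right coherent and satisfies the $n$-fold generating
hypothesis.  Let $F$ be finitely presented, and let $P$ be a resolution
of $F$ by finitely generated projectives.  Let $X^{j}$ be the part of
$P$ in degrees $j$ through $j+n$.  The map $X^{j}\to X^{j+1}$ that is
the identity in the common degrees is a ghost, since $P$ is exact in
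positive degrees.  So the composite $X^{0}\to X^{n}$ is null.  This
means that $1_{P_{n}}=hd_{n}+d_{n+1}h'$ for some $h$ and $h'$.  Then $h$
splits the inclusion $C_{n}P\to P_{n-1}$, so its cokernel $C_{n-1}P$ is
projective.  Thus every finitely presented module has projective
dimension less than $n$, and $\wdim R<n$.
\end{proof}

We need two families of examples.  The first consists of rings of
eventually constant sequences.  Given a ring homomorphism
$\phi \colon A\to B$, let
\[
R(\phi )=\Bigl\{(a,b_{1},b_{2},\dotsc )\in A\times \prod_{i\geq 1}B
\;:\; b_{i}=\phi (a)\text{ for almost all }i\Bigr\}.
\]

\begin{lemma}\label{lem-sequences}
Let $\phi \colon A\to B$ be a ring homomorphism.
\begin{enumerate}
\item $\wdim R(\phi )=\max \{\wdim A,\wdim B\}$.
\item $R(\phi )$ satisfies the $n$-fold generating hypothesis if and
only if $B$ does, and $f_{n}\dotsm f_{1}=0$ whenever the $f_{j}$ are
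composable ghosts between perfect complexes over $A$ such that each
$f_{j}\otimes_{A}B$ is also a ghost.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R(\phi )$.  Let $e_{i}$ be the central idempotent with
$b_{i}=1$ and all other coordinates zero, and let $I$ be the ideal
generated by the $e_{i}$.  Then $Re_{i}\cong B$ and $R/I\cong A$.  The
functors
\[
M\mapsto Me_{i}\qquad \text{and}\qquad M\mapsto
M/MI=\colim_{m}M(1-e_{1}-\dotsb -e_{m})
\]
are exact, and $M=0$ if they all vanish on $M$.  This is true for left
modules too, and for any abelian group on which the $e_{i}$ act as
orthogonal idempotents.  The functors carry $\Tor^{R}_{s}(M,N)$ to
$\Tor^{B}_{s}(Me_{i},e_{i}N)$ and $\Tor^{A}_{s}(M/MI,N/IN)$.  Every
$A$-module and every $B$-module is an $R$-module, so (1) follows.

The ring $R$ is the union of the subrings $R_{m}\cong A\times B^{m}$
defined by $b_{i}=\phi (a)$ for $i>m$.  A finite sequence of maps of
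perfect complexes involves finitely many matrices, so it is extended
from some $R_{m}$.  Suppose $f$ is extended from $R_{m}$, with
components $f^{A}$ over $A$ and $f^{1},\dotsc ,f^{m}$ over $B$.  Then
$f\otimes_{R}A=f^{A}$, while $fe_{i}$ is $f^{i}$ for $i\leq m$ and
$f^{A}\otimes_{A}B$ for $i>m$.  So $f$ is a ghost if and only if its
components and $f^{A}\otimes_{A}B$ are ghosts, and $f$ is null if and
only if its components are null.  The components can be chosen freely,
which proves (2).
\end{proof}

Thus $R(\phi )$ keeps the weak dimension of $A$ while losing the ghosts
that $B$ detects.  This is close in spirit to the construction of Prest,
Rothmaler and Ziegler~\cite{prz} used in~\cite{hlp}, but it lets us
treat the two sides differently.

\begin{proposition}\label{prop-chase}
Let $T$ be the ring of upper triangular $2\times 2$ matrices over $k$,
and let $\chi_{1},\chi_{2}\colon T\to k$ be the two diagonal entries.
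The triple $(g_{r},g_{\ell},\wdim )$ equals $(1,2,1)$ for $R(\chi_{2})$,
and equals $(1,1,1)$ for $R(\chi )$, where
$\chi =(\chi_{1},\chi_{2})\colon T\to k\times k$.
\end{proposition}

\begin{proof}
The ring $T$ is hereditary and not semisimple, so both rings have weak
dimension $1$ by Lemma~\ref{lem-sequences}.  Let $k_{i}$ be $k$ with $T$
acting through $\chi_{i}$.  Every finitely generated left $T$-module is
a direct sum of copies of $k_{1}$, the column module $k^{2}$, and
$k_{2}$.  The first two are projective.

Let $f\colon X\to Y$ be a ghost of perfect complexes over $T$ such that
$f\otimes_{T}k_{2}$ is a ghost.  Then $H_{*}(f\otimes_{T}N)=0$ for all
finitely generated left modules $N$.  As $T$ is hereditary, $X^{*}$ is
quasi-isomorphic to the sum of its shifted homology modules.  So
$H_{0}(f\otimes_{T}X^{*})=0$, and therefore $f=0$.  By
Lemma~\ref{lem-sequences}, both rings have $g_{r}=1$.

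There is an anti-automorphism of $T$ that exchanges $\chi_{1}$ and
$\chi_{2}$, so $g_{\ell}(R(\chi ))=1$ as well.  On the other hand,
$k_{2}$ is projective as a \emph{right} $T$-module, being the second row
of $T$.  So $k_{2}\otimes_{T}-$ preserves all ghosts between complexes
of left modules.  The left-handed versions of Lemma~\ref{lem-sequences}
and Proposition~\ref{prop-known}(3) give
$g_{\ell}(R(\chi_{2}))=g_{\ell}(T)=2$.
\end{proof}

The ring $R(\chi_{2})$ is the triangular matrix ring
$\left(\begin{smallmatrix}k&k\\0&S\end{smallmatrix}\right)$, where $S$
is the ring of eventually constant sequences in $k$, acting on $k$
through the eventual value.  This is an instance of Chase's example of a
ring that is semihereditary on one side only;
see~\cite[Example~2.34]{lam}.  So a classical ring already satisfies the
generating hypothesis for right modules and not for left modules.

Lemma~\ref{lem-sequences} also indicates why Theorem~\ref{thm-class}
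takes the form it does.  Let $A$ be any finite-dimensional algebra, $M$
any finite-dimensional left module, and $\phi \colon A\to \End_{k}(M)$
the action.  Then $g_{r}(R(\phi ))$ is the nilpotence index of the ideal
of maps of perfect complexes over $A$ that vanish on
$H_{*}(-\otimes_{A}(A\oplus M))$.  By Proposition~\ref{prop-converse},
this measures the number of steps needed to build complexes from
$A\oplus M$.  Any characterization of the $n$-fold generating hypothesis
has to include all of these problems.

The second family consists of rings whose radical has square zero.  Let
$K$ be a field and $V$ a nonzero $K$-bimodule, on which the left and
right actions may differ.  Let $L(\infty ,V)$ be the ring $K\oplus V$
with $V^{2}=0$.  For $1\leq d<\infty$, let $L(d,V)$ be the ring of
matrices over $L(\infty ,V)$, indexed by $0,\dotsc ,d$, that have
diagonal entries in $K$, entries in $V$ at the positions $(j,j+1)$, and
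zeros elsewhere.  The opposite of $L(d,V)$ is a ring of the same kind,
with the two actions on $V$ interchanged.

\begin{proposition}\label{prop-radical}
Let $L=L(d,V)$, where $1\leq d\leq \infty$.
\begin{enumerate}
\item $\wdim L=d$.
\item If $V$ has finite dimension on the left, then $g_{\ell}(L)=d+1$.
\item If $V$ has infinite dimension on the right, then $g_{r}(L)\leq 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The radical $J$ of $L$ consists of the elements with entries in $V$, and
$J^{2}=0$.  Let $e_{j}$ be the diagonal idempotents, with the single
idempotent $e_{0}=1$ when $d=\infty$.  The simple left modules are
$N_{j}=Le_{j}/Je_{j}$.

If $d$ is finite, then $N_{0}$ is projective, and for $j\geq 1$ the
module $Je_{j}$ is a nonzero direct sum of copies of $N_{j-1}$.  So
$N_{j}$ has projective dimension $j$.  If $d=\infty$, then $J$ is a
nonzero direct sum of copies of $N_{0}$, so $N_{0}$ has infinite
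projective dimension.  Every module is an extension of two semisimple
modules, so the left global dimension is $d$.  Flat modules over a
semiprimary ring are projective~\cite{bass}, which gives (1).  In the
situation of (2), $L$ is left artinian, and
Proposition~\ref{prop-known}(3) applies to $L^{\op}$.

For (3), let $f\colon X\to Y$ be a ghost between perfect complexes.  We
claim that $H_{*}(f\otimes_{L}N_{j})=0$ whenever $e_{j}J\neq 0$.  After
splitting off contractible summands, we can assume that $dX\subseteq XJ$
and $dY\subseteq YJ$.  We show that $f\otimes_{L}N_{j}$ is then the zero
chain map.  If it is not, there is an $x=xe_{j}$ in some $X_{m}$ with
$f(x)\notin Y_{m}J$.  Write $Y_{m}$ as a sum of modules $e_{i}L$.  Since
$e_{i}Le_{j}\subseteq J$ for $i\neq j$, some coordinate of $f(x)$ is a
unit of $e_{j}Le_{j}$.  Hence $f(x)J\cong e_{j}J$, which has infinite
length by the hypothesis on $V$.  But $xJ$ consists of cycles, because
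$J^{2}=0$, and so $f(x)J\subseteq B_{m}Y$.  The module $B_{m}Y$ is
finitely generated and is killed by $J$, so it has finite length.  This
contradiction proves the claim.

Now let $N$ be a submodule of a finitely generated projective left
module $F$.  If $N\not\subseteq JF$, then some projection $F\to Le_{j}$
is onto when restricted to $N$, and we can split a copy of $Le_{j}$ off
both $N$ and $F$.  Repeating this, we find that $N$ is the sum of a
projective module and a submodule of $JF$.  The latter is a direct sum
of modules $N_{j}$ with $e_{j}J\neq 0$.  So $H_{*}(f\otimes_{L}N)=0$ for
every ghost $f$ between perfect complexes, and Lemma~\ref{lem-two}
completes the proof.
\end{proof}

For instance, the local ring $k[x_{1},x_{2},\dotsc ]/(x_{1},x_{2},\dotsc
)^{2}$ has infinite weak dimension and satisfies the $2$-fold generating
hypothesis.

\begin{proof}[Proof of Theorem~\ref{thm-range}]
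Necessity follows from Proposition~\ref{prop-known}, applied to $R$ and
$R^{\op}$.  For $w=0$ the only triple allowed is $(1,1,0)$, realized by
$k$.  For $w=1$, the four triples allowed are realized by $R(\chi )$,
$R(\chi_{2})$, $R(\chi_{2})^{\op}$ and $k[x]$.

Suppose $w\geq 2$ and $2\leq a,b\leq w+1$.  Let
$K=k(t_{1},t_{2},\dotsc )$, and let $\sigma \colon K\to K$ be the
$k$-algebra map with $\sigma (t_{i})=t_{i+1}$.  Let $V$ be $K$ with its
usual left action and with right action through $\sigma$.  Then $V$ has
dimension $1$ on the left, and infinite dimension on the right since
$t_{1}$ is transcendental over $\sigma (K)$.  Let $U$ be an
infinite-dimensional vector space over $K$, with the same action on both
sides.  Put
\[
R=L(a-1,V)^{\op}\times L(b-1,V)\times L(w,U).
\]
By Proposition~\ref{prop-radical}, the three factors have
\[
(g_{r},g_{\ell},\wdim )=(a,{\leq}\,2,a-1),\qquad
({\leq}\,2,b,b-1),\qquad ({\leq}\,2,{\leq}\,2,w).
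\]
Each of these invariants of a finite product is the maximum of its
values on the factors, so $R$ realizes $(a,b,w)$.
\end{proof}

\section{Commutative rings}\label{sec-comm}

A commutative ring has a single ghost number $g(R)$.  The examples of
finite weak dimension $w\geq 2$ in the last section are all
noncommutative, and a different idea is needed to replace them.

\begin{theorem}\label{thm-comm}
Let $g\in \{1,2,\dotsc ,\infty \}$ and $w\in \{0,1,\dotsc ,\infty \}$.
There is a commutative ring $R$ with $g(R)=g$ and $\wdim R=w$ if and
only if either $(g,w)=(1,0)$ or $2\leq g\leq w+1$.
\end{theorem}

In view of Lemma~\ref{lem-sequences}, we want an algebra over a
polynomial ring that detects as many ghosts as possible, yet has small
weak dimension.  The next theorem supplies one.

\begin{theorem}\label{thm-embed}
For every commutative $\Q$-algebra $A$ there is a commutative
$A$-algebra $B$ with the following properties.
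\begin{enumerate}
\item $\wdim B\leq 2$.
\item The map $A\to B$ is a split monomorphism of $A$-modules, and every
finitely presented $A$-module is a direct summand of $B$.
\item Every finitely presented $B$-module is FP-injective, and
$g(B)\leq 2$.
\end{enumerate}
\end{theorem}

Taking $A=\Q [\epsilon ]/(\epsilon^{2})$, we see in passing that a
commutative ring of finite weak dimension need not be reduced.  Compare
Osofsky's local ring of finite global dimension with zero
divisors~\cite{osofsky}.

We will bound the weak dimension by freely adjoining the matrices that
the equational criterion for flatness asks for.  The following lemma
says that nothing is lost in doing so.  Its proof uses the Reynolds
operator to produce a splitting, as in the work of Hochster and
Roberts~\cite{hochster-roberts}.

\begin{lemma}\label{lem-reynolds}
Let $A$ be a commutative $\Q$-algebra, and let
$\tau =(\alpha ,\beta ,\gamma )$ be a triple of $m\times m$ matrices
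over $A$ with $\alpha \beta =0$ and $\beta \gamma =0$.  Let $U$ and $V$
be $m\times m$ matrices of indeterminates, and put
\[
A(\tau )=A[U,V]/(\alpha U,\ V\gamma ,\ UV-\beta ),
\]
the ideal being generated by the entries of the three matrices.  Then
there is an $A$-linear map $\rho \colon A(\tau )\to A$ with
$\rho (1)=1$.
\end{lemma}

\begin{proof}
Let $G=GL_{m}(\Q )$ act on $\Q [U,V]$ through the substitutions
$(U,V)\mapsto (Uh^{-1},hV)$ for $h\in G$, and extend the action
$A$-linearly to $A[U,V]=A\otimes_{\Q}\Q [U,V]$.  Rational
representations of $GL_{m}$ are completely reducible in characteristic
zero.  So there is a natural projection $\pi$ of $A[U,V]$ onto its ring
of invariants $A\otimes_{\Q}\Q [U,V]^{G}$.  By naturality, $\pi$ is
linear over the invariants and carries every $G$-stable subspace into
itself.

Let $F\in \Q [U,V]^{G}$.  Invariance gives $F(h,I)=F(I,h)$ for every
$h\in G$, where $I$ is the identity matrix.  Since $G$ is Zariski dense
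in the space of matrices, this is an identity of polynomials in the
entries of $h$.  It follows that $F(\beta ,I)=F(I,\beta )$ for every
invariant $F\in A[U,V]$.  We can therefore define an $A$-linear map on
$A[U,V]$ by
\[
\rho (P)=(\pi P)(\beta ,I)=(\pi P)(I,\beta ).
\]
Clearly $\rho (1)=1$.  The three ideals $(\alpha U)$, $(V\gamma )$ and
$(UV-\beta )$ are $G$-stable, so each is preserved by $\pi$.  The first
and third vanish at the point $(U,V)=(\beta ,I)$, and the second
vanishes at $(I,\beta )$.  So $\rho$ kills all three, and descends to
$A(\tau )$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-embed}]
We define a sequence of commutative rings $A=A_{0}\to A_{1}\to \dotsb$.
Given $A_{j}$, let $M_{j}$ be the direct sum of a set of representatives
for the finitely presented $A_{j}$-modules, and make $A_{j}\oplus M_{j}$
a ring with $M_{j}^{2}=0$.  Put
\[
A_{j+1}=(A_{j}\oplus M_{j})\otimes_{A_{j}}\bigotimes_{\tau}A_{j}(\tau ).
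\]
Here $\tau$ runs through all triples over $A_{j}$ as in
Lemma~\ref{lem-reynolds}, of all sizes, and the infinite tensor product
over $A_{j}$ is the direct limit of the finite ones.  Let
$B=\colim_{j}A_{j}$.

The tensor product of the maps $\rho$ is an $A_{j}$-linear retraction of
$A_{j+1}$ onto $A_{j}\oplus M_{j}$.  In particular, $A_{j}\to A_{j+1}$
has an $A_{j}$-linear retraction.  Composing these gives compatible
retractions $A_{i}\to A_{j}$ for $i\geq j$, and hence an $A_{j}$-linear
retraction $B\to A_{j}$.  Since $M_{j}$ is a summand of $A_{j+1}$, which
is a summand of $B$, every finitely presented $A_{j}$-module is a
summand of $B$.  The case $j=0$ is (2).

For (1), it is enough to show that every finitely presented $B$-module
has flat dimension at most $2$, that is, that the kernel of every matrix
$\alpha \colon B^{p}\to B^{r}$ is flat.  By the equational
criterion~\cite[Theorem~4.24]{lam}, a module $M$ is flat provided that,
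whenever a finite row $x$ of elements of $M$ and a finite matrix
$\gamma$ satisfy $x\gamma =0$, we can write $x=yV$ with $y$ a row of
elements of $M$ and $V\gamma =0$.  For $M=\ker \alpha$, the row $x$ is a
matrix $\beta$ with $\alpha \beta =0$ and $\beta \gamma =0$.  We must
factor it as $\beta =UV$ with $\alpha U=0$ and $V\gamma =0$.  Pad
$\alpha$, $\beta$ and $\gamma$ with zeros to make them square of the
same size.  They then form a triple $\tau$ over some $A_{j}$, so the
factorization exists over $A_{j+1}$.  Deleting the extra rows of $U$ and
the extra columns of $V$ gives the factorization we need.

For (3), let $c$ be a monomorphism of finitely presented $B$-modules.
Then $c\cong c'\otimes_{A_{j}}B$ for a map $c'$ of finitely presented
modules over some $A_{j}$.  Every finitely presented $A_{j}$-module $N$
is a summand of $B$, so $c'\otimes_{A_{j}}N$ is injective.  Thus $c'$ is
a pure monomorphism with finitely presented cokernel, and so it splits.
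Hence $c$ splits.  This shows that finitely presented $B$-modules are
FP-injective and that all $B$-modules are fp-flat.
Lemmas~\ref{lem-ghost} and~\ref{lem-two} now give $g(B)\leq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comm}]
A commutative ring with $g(R)=1$ is von Neumann
regular~\cite{lockridge}, so has weak dimension $0$.  Together with
Proposition~\ref{prop-known}(2), this proves necessity.  The rings $\Q$
and $\Q [x]$ take care of $w=0$ and $w=1$.

Suppose $w\geq 2$.  Let $A$ be a polynomial ring over $\Q$ in $w$
variables, countably many if $w=\infty$, so that $\wdim A=w$.  Let
$\phi \colon A\to B$ be as in Theorem~\ref{thm-embed}.  By
Lemma~\ref{lem-sequences}, the commutative ring $R(\phi )$ has weak
dimension $w$.  If $f$ is a map of perfect complexes over $A$ such that
$f\otimes_{A}B$ is a ghost, then Theorem~\ref{thm-embed}(2) shows that
$H_{*}(f\otimes_{A}N)=0$ for all finitely presented $N$.  Passing to
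direct limits, this holds for all $N$.  By Lemma~\ref{lem-two}, a
composite of two such maps is zero.  Since also $g(B)\leq 2$,
Lemma~\ref{lem-sequences} gives $g(R(\phi ))\leq 2$.

Finally, given $g$ with $2\leq g\leq w+1$, let $A'$ be
$\Q [y_{1},\dotsc ,y_{g-1}]$ if $g$ is finite, and
$\Q [\epsilon ]/(\epsilon^{2})$ if $g=\infty$.  Then $\wdim A'=g-1$, and
$g(A')=g$ by Proposition~\ref{prop-known}(3).  The ring
$R(\phi )\times A'$ has ghost number $g$ and weak dimension $w$.
\end{proof}

We end with what remains open.  Lemma~\ref{lem-reynolds} depends on
complete reducibility, so the rings in Theorem~\ref{thm-comm} are
$\Q$-algebras.  In characteristic $p$, Proposition~\ref{prop-radical}
still gives commutative rings of ghost number $2$ and infinite weak
dimension.  We do not know whether there are commutative rings of
characteristic $p$ with ghost number $2$ and arbitrarily large
\emph{finite} weak dimension.

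Our commutative examples of finite weak dimension also have many
idempotents.  It would be interesting to know which pairs $(g,w)$ are
realized by local rings, or by domains.  Finally, we have not addressed
the question raised in~\cite{hlp} about graded rings and differential
graded algebras.

\end{document}
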